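\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}{Invariant}

\newcommand{\lp}{\mathrm{lp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\apex}{\operatorname{apex}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\bt}{\operatorname{bot}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Rounding the Cut LP below 2 for Directed Tree Augmentation\\ with Arbitrary Costs and Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}
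\maketitle

\begin{abstract}
\noindent
Many directed network design problems consist of two halves, one about arcs entering sets and one about arcs leaving them. Each half can be solved exactly, and the union of the two solutions is a $2$-approximation. To do better, one has to make the two solutions share arcs.

We consider the Directed Tree Augmentation Problem with demands: given an oriented tree with a demand on each arc and a set of directed links with costs, buy a cheapest set of links that covers every tree arc as often as it demands. Equivalently, the task is to cover a cross-free set family with arbitrary multiplicities. Neuwohner, Silina and Zlatin obtained a factor below $2$ for unit demands and bounded costs, measured against the integral optimum.

We give a deterministic $(2-\frac1{2400})$-approximation for arbitrary costs and arbitrary demands, measured against the natural cut LP. In particular, this LP has integrality gap below $2$. The proof has two ingredients. First, if the trivial algorithm is nearly tight, the dual solutions of the two halves show that at each cost scale the relevant links turn at only a few tree vertices. Second, we couple the roundings of the two halves one scale at a time, using a quadratic potential that prevents later scales from undoing earlier savings. The same coupling beats the factor $2$ for directed $k$-edge-connected spanning subgraph, for every $k$, when adjacent arcs have comparable costs.
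\end{abstract}

\section{Introduction}

In a directed network, being reachable from a root and being able to reach it are separate requirements. Either one can be met at minimum cost in polynomial time, even with higher connectivity \cite{Edm73,Fra79}. Meeting both is NP-hard. The classical approach is to solve the two problems separately and return the union, which costs at most twice the optimum \cite{FJ81}. It is natural to ask when this factor can be improved, and whether the standard linear programming relaxation is strong enough to do so.

We study this question for cross-free families of cuts, the structures to which directed cut constraints are reduced by uncrossing \cite{EG77,MT04}. In the \emph{Directed Tree Augmentation Problem with demands} (DTAP) we are given an oriented tree $T=(V,A)$, demands $d:A\to\mathbb Z_{\ge0}$, and a set $L$ of directed \emph{links} on $V$ with costs $c:L\to\mathbb Q_{\ge0}$. Parallel links are allowed. A link $(u,v)$ \emph{covers} a tree arc if the $u$-$v$ path in $T$ traverses that arc backwards. The task is to find a cheapest set $J\subseteq L$ in which every $a\in A$ is covered by at least $d(a)$ links. The \emph{cut LP} is
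\[
\lp:=\min\Big\{\sum_{e\in L}c_ex_e\ :\ x\in[0,1]^L,\quad \sum_{e\text{ covers }a}x_e\ge d(a)\ \text{ for all }a\in A\Big\}.
\]
By the tree representation of Edmonds and Giles \cite{EG77}, DTAP is the problem of entering each member of a cross-free family a prescribed number of times. It therefore includes making a digraph $k$-edge-connected by adding links, whenever the cuts with fewer than $k$ arcs do not cross.

The case of unit demands was introduced by Neuwohner, Silina and Zlatin \cite{NSZ25}. They gave a $(1.75+\eps)$-approximation when the ratio between the largest and smallest cost is bounded. To our knowledge, no bound below $2$ was known on the integrality gap of the cut LP, even for unit demands, and no approximation factor below $2$ was known for general demands. Our main result provides both.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a feasible DTAP instance with arbitrary costs and demands, returns a solution of cost at most $\big(2-\frac1{2400}\big)\cdot\lp$.
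\end{theorem}

The rounding procedure is not specific to trees. In the \emph{$k$-Arc-Connected Spanning Subgraph} problem ($k$-ACSS), we seek a cheapest subset of the arcs of a digraph that enters every nonempty proper vertex set at least $k$ times. We do not beat the factor $2$ for this problem in general. We do so if the costs vary gradually, even though their overall range may be exponential.

\begin{theorem}\label{thm:kacss}
Consider a feasible $k$-ACSS instance in which the costs of any two arcs with a common endpoint differ by a factor of at most $M$. One can compute in deterministic polynomial time a solution whose cost is at most
\[
2-\frac1{256\,(1+M/k)^2}
\]
times the value of the cut LP.
\end{theorem}

Section~\ref{sec:overview} explains the main ideas. We have not optimized the constants.

\subsection{Previous and Related Work}

For undirected weighted tree augmentation, Traub and Zenklusen obtained the first factor below $2$ \cite{TZ22a} and then $1.5+\eps$ \cite{TZ22b}. Cohen-Addad, Drygala, Klein and Svensson \cite{CDKS26} reached $1.49$ using a stronger relaxation. The algorithm of \cite{NSZ25} for the directed problem combines a class of instances with integral LP and a class that can be solved by dynamic programming. None of these guarantees is relative to the cut LP.

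For covering a crossing supermodular function by arcs, Melkonian and Tardos \cite{MT04} showed that every vertex of the cut LP has a coordinate of value at least $\frac14$, and Gabow \cite{Gab07} improved this to $\frac13$. So iterated rounding, which gives the factor $2$ in undirected graphs \cite{Jai01}, is here weaker than solving the two halves separately.

The work closest to ours in technique is that of Laekhanukit, Oveis Gharan and Singh \cite{LOS12}. They round the two halves independently from the same LP solution $x$, which saves $\sum_e c_ex_e^2$. For unit costs they bound this saving using the sparsity of an LP vertex, and obtain a $\min\{\frac74,1+\frac1k\}$-approximation for unweighted $k$-ACSS. Hershkowitz, Kehne and Ravi \cite{HKR21} obtain the factor $2-\alpha$ for weighted $1$-ACSS when all nonzero LP values are at least $\alpha$. Our algorithm ends with the rounding step of \cite{LOS12}, and we use their idea of turning sparsity into overlap. Sparsity also drives the recent result of Hommelsheim and Kollenberg \cite{HK26} on undirected $2$-edge-connectivity with bounded costs. Our contribution is a way to use sparsity when costs are unbounded.

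Very recently, Hajiaghayi and Yun \cite{HY26} gave an LP-relative $(2-\eps')$-approximation for weighted $1$-ACSS with $\eps'=2^{-3\cdot10^{11}}$. Strong connectivity requires covering all directed cuts of an oriented tree, each once. DTAP constrains only the fundamental cuts and has arbitrary demands. We know of no reduction from DTAP to their problem, and we do not use their result.

\section{Preliminaries}

We fix notation in Section~\ref{sec:notation}, recall the $2$-approximation in Section~\ref{sec:two}, and recall in Section~\ref{sec:network} how laminar cut constraints can be read as flow conservation constraints.

\subsection{Notation}\label{sec:notation}

For $S\subseteq V$, let $\delta^-(S)$ and $\delta^+(S)$ be the sets of links entering and leaving $S$. For $y\in\mathbb R^L$ and $U\subseteq L$, we write $y(U)=\sum_{e\in U}y_e$ and $c(y)=\sum_{e\in L}c_ey_e$. We assume that no link is a loop. A maximum over the empty set is $0$.

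Root $T$ at an arbitrary vertex $r$. The \emph{apex} of a link $e$, denoted $\apex(e)$, is the lowest common ancestor of its endpoints. For $a\in A$, let $S_a$ be the vertex set of the subtree below $a$, and put $d(S_a):=d(a)$. Let $\cS^-$ consist of the sets $S_a$ for which $a$ points towards the root, and let $\cS^+$ consist of the others. The links covering $a$ are $\delta^-(S_a)$ in the first case and $\delta^+(S_a)$ in the second. The feasible region of the cut LP is thus $P^-\cap P^+$, where
\begin{align*}
P^-&:=\{y\in[0,1]^L: y(\delta^-(S))\ge d(S)\text{ for all }S\in\cS^-\},\\
P^+&:=\{z\in[0,1]^L: z(\delta^+(S))\ge d(S)\text{ for all }S\in\cS^+\}.
\end{align*}
A set is \emph{tight} for a vector if its constraint holds with equality. Reversing all links exchanges the roles of the two polytopes, so we often argue only for $P^-$.

\subsection{A Simple 2-Approximation}\label{sec:two}

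The family $\cS^-$ is laminar, and the members entered by a given link form a vertical path in its inclusion forest. The constraint matrix of $P^-$ is therefore a network matrix, so $P^-$ is integral \cite[Chapter~13]{Sch03}. The same holds for $P^+$. Define
\[
f^-:=\min_{y\in P^-}c(y),\qquad f^+:=\min_{z\in P^+}c(z),\qquad f:=f^-+f^+.
\]
The union of two optimal vertices is a feasible solution of cost at most $f$, and $f\le 2c(x)$ for every $x\in P^-\cap P^+$.

The next lemma is the independent rounding of \cite{LOS12} in deterministic form. It accounts for links that occur in both halves.

\begin{lemma}\label{lem:independent}
Given $y\in P^-$ and $z\in P^+$, one can compute in polynomial time a feasible solution of cost at most
\[
F(y,z):=\sum_{e\in L}c_e\,(y_e+z_e-y_ez_e).
\]
\end{lemma}
\begin{proof}
The function $F$ is affine in each argument. Choose a vertex $Y$ of $P^-$ minimizing $F(\cdot,z)$, and then a vertex $Z$ of $P^+$ minimizing $F(Y,\cdot)$. Then $F(Y,Z)\le F(y,z)$. Both vertices are integral, the union of their supports is feasible, and its cost is $F(Y,Z)$.
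\end{proof}

\subsection{The Network of a Laminar Family}\label{sec:network}

Let $\cL$ be a laminar family of nonempty subsets of $V\setminus\{r\}$. For a link $e=(u,v)$, let $\bt(e)$ be the smallest member of $\cL\cup\{V\}$ containing $v$. Let $\tp(e)$ be the smallest member containing both $u$ and $v$.

The \emph{network} of $\cL$ is the digraph with node set $\cL\cup\{V\}$ and, for each link $e$, an arc from $\tp(e)$ to $\bt(e)$. This arc may be a loop. For $w\in\mathbb R^L$, the \emph{excess} of a node $X$ is
\[
\ex_w(X):=\sum_{e:\,\bt(e)=X}w_e-\sum_{e:\,\tp(e)=X}w_e.
\]
A link $e$ enters $S\in\cL$ if and only if $\bt(e)\subseteq S$ and $\tp(e)\not\subseteq S$. Hence
\begin{equation}\label{eq:excess}
w(\delta^-(S))=\sum_{X\in\cL:\,X\subseteq S}\ex_w(X)\qquad\text{for all }S\in\cL.
\end{equation}
We need two consequences. First, if all excesses of $w$ vanish, then $w(\delta^-(S))=0$ for all $S\in\cL$. Second, if $w(\delta^-(S))$ is an integer for all $S\in\cL$, then all excesses are integers. For members of $\cL$ this follows from \eqref{eq:excess} by induction. For the node $V$ it follows because the excesses sum to zero.

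\section{Overview of Our Approach}\label{sec:overview}

We combine two algorithms. If $f$ is noticeably smaller than $2c(x)$, the algorithm of Section~\ref{sec:two} is good enough. Otherwise we make the two halves overlap.

We measure the overlap using auxiliary \emph{weights} $0\le m_e\le c_e$. For $x\in P^-\cap P^+$ and weights $m$, define
\begin{equation}\label{eq:WLambda}
W:=\sum_{e\in L}m_ex_e,\qquad \Lambda:=\sum_{v\in V}\max\{m_e:\apex(e)=v\}.
\end{equation}
We want $W$ to be large and $\Lambda$ to be small. The first lemma, proved in Section~\ref{sec:weights}, achieves this when $f$ is close to $2c(x)$.

\begin{lemma}\label{lem:weights}
Suppose that every set in $\cS^-\cup\cS^+$ has demand at least $1$. Let $x\in P^-\cap P^+$ satisfy $x_e\le\frac23$ for all $e\in L$. One can compute in polynomial time weights $0\le m\le c$ with
\[
W\ \ge\ f-c(x)\qquad\text{and}\qquad \Lambda\ \le\ 6c(x)-2f.
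\]
\end{lemma}

The second lemma, proved in Section~\ref{sec:coupling}, turns such weights into a saving.

\begin{lemma}\label{lem:coupling}
Given $x\in P^-\cap P^+$ and weights $0\le m\le c$ with $W>0$, one can compute in polynomial time a feasible solution of cost at most
\[
2c(x)-\frac{W^3}{256\,(\Lambda+W)^2}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps:=\frac1{2400}$, and let $x^*$ be an optimal solution of the cut LP. Buy every link with $x^*_e>\frac23$, which costs at most $\frac32$ times the contribution of these links to $\lp$. Delete them from $L$ and decrease the demands accordingly. Remove from $\cS^-\cup\cS^+$ the sets whose demand is no longer positive.

The restriction $x$ of $x^*$ to the remaining links is feasible for the residual instance, and it satisfies the hypotheses of Lemma~\ref{lem:weights}. It suffices to solve the residual instance at cost at most $(2-\eps)c(x)$. From now on, $f$ refers to this instance.

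If $f\le(2-\eps)c(x)$, we use the algorithm of Section~\ref{sec:two}. Otherwise $c(x)>0$, and Lemma~\ref{lem:weights} gives
\[
W\ge(1-\eps)c(x)\qquad\text{and}\qquad\Lambda\le(2+2\eps)c(x).
\]
The saving in Lemma~\ref{lem:coupling} increases with $W$ and decreases with $\Lambda$. It is therefore at least
\[
\frac{(1-\eps)^3}{256\,(3+\eps)^2}\,c(x)\ \ge\ \frac{0.998}{2305}\,c(x)\ \ge\ \eps\,c(x).\qedhere
\]
\end{proof}

We now describe the ideas behind the two lemmas informally.

\subsection{Overview of the Choice of Weights}

Suppose that $f\approx2c(x)$. Then each half has a dual solution that by itself pays for almost all of $c(x)$. View the dual variables as lengths of tree arcs. The dual of $P^-$ pays for a link along the path from its apex to its head, and the dual of $P^+$ pays along the path from its apex to its tail. So a typical link of cost $t$ has \emph{two} branches of length about $t$ below its apex.

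A tree of total length $O(c(x))$ has only $O(c(x)/t)$ vertices with two such branches. Moreover, the charging argument behind this bound works for all values of $t$ simultaneously, with no loss for the number of scales. This yields $\Lambda=O(c(x))$.

\subsection{Overview of the Coupled Rounding}

Applying Lemma~\ref{lem:independent} with $y=z=x$ saves $\sum_ec_ex_e^2$, which is negligible if the values $x_e$ are small. Taking $x$ to be a vertex of the LP bounds the size of its support. That bound is blind to costs, though, and it leaves open the possibility that all large values sit on cheap links.

We therefore process the links in classes of increasing weight, maintaining two vectors $y\in P^-$ and $z\in P^+$. Links of later classes stay at their value in $x$. On the current class we require $y=z$. On earlier classes, $y$ and $z$ may differ. Once the cheap links no longer tie the two halves together, they absorb most tight constraints. As a result, every vertex of the corresponding polytope is sparse on the current class, and so has large overlap there.

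The remaining difficulty is that a later phase may move $y_e$ and $z_e$ in opposite directions and destroy this overlap. We couple each phase only with a small probability $q$, and otherwise perform the same two moves independently. The expected damage to a link is then at most $q$ times the variance that its two values accumulate. Since these values stay in $[0,1]$, the total variance is bounded regardless of the number of phases. A potential function records this accounting and makes the algorithm deterministic.

\section{Weights from the Two Dual Solutions}\label{sec:weights}

In this section we prove Lemma~\ref{lem:weights}, and we assume its hypotheses throughout. For $\pi\in\mathbb R_{\ge0}^{\cS^-\cup\cS^+}$, let
\[
\load^-(e):=\sum_{S\in\cS^-:\,e\in\delta^-(S)}\pi_S,\qquad
\load^+(e):=\sum_{S\in\cS^+:\,e\in\delta^+(S)}\pi_S.
\]
By solving the duals of the two halves, we obtain $\pi\ge0$ and $\mu^-,\mu^+\in\mathbb R^L_{\ge0}$ such that, for $\sigma\in\{-,+\}$,
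\begin{equation}\label{eq:dual}
f^\sigma=\sum_{S\in\cS^\sigma}d(S)\pi_S-\mu^\sigma(L)
\qquad\text{and}\qquad
\load^\sigma(e)\le c_e+\mu^\sigma_e\quad\text{for all }e\in L.
\end{equation}
The variables $\mu^\sigma$ belong to the upper bounds on the links. We set
\[
\ell^\sigma_e:=\min\{c_e,\load^\sigma(e)\}\qquad\text{and}\qquad m_e:=\min\{\ell^-_e,\ell^+_e\}.
\]
Clearly $0\le m\le c$.

\begin{lemma}\label{lem:dual}
We have $W\ge f-c(x)$ and $\sum_{S\in\cS^-\cup\cS^+}\pi_S\le6c(x)-2f$.
\end{lemma}
\begin{proof}
By \eqref{eq:dual}, $\load^\sigma(e)\le\ell^\sigma_e+\mu^\sigma_e$. Using first $x\in P^\sigma$ and then $x_e\le\frac23$, we get
\begin{equation}\label{eq:loads}
f^\sigma\ \le\ \sum_{e\in L}x_e\load^\sigma(e)-\mu^\sigma(L)\ \le\ \sum_{e\in L}x_e\ell^\sigma_e-\tfrac13\mu^\sigma(L).
\end{equation}
Both $\ell^-_e$ and $\ell^+_e$ are at most $c_e$, so $m_e\ge\ell^-_e+\ell^+_e-c_e$. With \eqref{eq:loads} this gives $W\ge f^-+f^+-c(x)$.

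Inequality \eqref{eq:loads} also implies $\mu^\sigma(L)\le3(c(x)-f^\sigma)$. As all demands are at least $1$,
\[
\sum_{S\in\cS^\sigma}\pi_S\ \le\ \sum_{S\in\cS^\sigma}d(S)\pi_S\ =\ f^\sigma+\mu^\sigma(L)\ \le\ 3c(x)-2f^\sigma.
\]
Summing over $\sigma$ proves the second claim.
\end{proof}

\begin{lemma}\label{lem:branching}
We have $\Lambda\le\sum_{S\in\cS^-\cup\cS^+}\pi_S$.
\end{lemma}
\begin{proof}
Give each tree arc $a$ the length $\pi_{S_a}$, or the length $0$ if $S_a\notin\cS^-\cup\cS^+$, and ignore orientations. For $w\ne r$, let $p(w)$ be the length of the arc between $w$ and its parent. Let $h(v)$ be the maximum length of a path from $v$ to a descendant. Thus $h(v)$ is the maximum of $p(w)+h(w)$ over the children $w$ of $v$. Define
\[
b(v):=\sum_{w\text{ child of }v}\big(p(w)+h(w)\big)-h(v)\ \ge\ 0.
\]

Consider a link $e$ with $m_e>0$ and apex $v$. The path from $v$ to the head of $e$ has length at least $\load^-(e)\ge m_e$. The path from $v$ to the tail of $e$ has length at least $\load^+(e)\ge m_e$. Both paths are nonempty, and they start with different children of $v$. So $v$ has two children $w$ with $p(w)+h(w)\ge m_e$. Since $b(v)$ omits only one term from the sum, $b(v)\ge m_e$.

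It follows that
\[
\Lambda\ \le\ \sum_{v\in V}b(v)\ =\ \sum_{w\ne r}\big(p(w)+h(w)\big)-\sum_{v\in V}h(v)\ =\ \sum_{w\ne r}p(w)-h(r)\ \le\ \sum_{S\in\cS^-\cup\cS^+}\pi_S.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:dual} and~\ref{lem:branching} together prove Lemma~\ref{lem:weights}.

\section{Coupling the Two Roundings}\label{sec:coupling}

In this section we prove Lemma~\ref{lem:coupling}. So that we can reuse the proof for Theorem~\ref{thm:kacss}, we first list the properties it needs.

Each link $e$ has a nonempty set $\alpha(e)\subseteq V$ of \emph{anchors}, and we write $\alpha(U):=\bigcup_{e\in U}\alpha(e)$. The polytope $P^-$ is given by the bounds $0\le y\le1$ and constraints $y(\delta^-(S))\ge d(S)$, with $S\subseteq V\setminus\{r\}$ and $d(S)$ integral. It has the following properties, and so does $P^+$ after reversing the links.
\begin{enumerate}[label=(P\arabic*)]\itemsep0pt
\item\label{p:int} $P^-$ is integral and has a polynomial-time separation algorithm.
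\item\label{p:lam} For every $y\in P^-$ there is a laminar family $\cL$ of tight sets with the following property. If $\Delta\in\mathbb R^L$ vanishes outside the support of $y$ and $\Delta(\delta^-(S))=0$ for all $S\in\cL$, then $\Delta(\delta^-(S))=0$ for every tight set $S$.
\item\label{p:top} In the network of this family, $|\{\tp(e):e\in U\}|\le|\alpha(U)|$ for every $U\subseteq L$.
\end{enumerate}
We prove Lemma~\ref{lem:coupling} in this setting, with
\[
\widehat m_v:=\max\{m_e:v\in\alpha(e)\}\qquad\text{and}\qquad\Lambda:=\sum_{v\in V}\widehat m_v.
\]
Lemma~\ref{lem:independent} remains available because of \ref{p:int}.

For DTAP we take $\alpha(e):=\{\apex(e)\}$, so $\Lambda$ agrees with \eqref{eq:WLambda}. Property \ref{p:int} was noted in Section~\ref{sec:two}. For \ref{p:lam}, take $\cL$ to be the family of all tight sets in $\cS^-$. For \ref{p:top}, observe that a set $S_a$ contains both endpoints of a link exactly when it contains the apex. Hence $\tp(e)$ is determined by $\apex(e)$.

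\subsection{Description of the Algorithm}

For $j\in\mathbb Z$, define
\[
K_j:=\{e\in L:2^{j-1}<m_e\le2^j\}\qquad\text{and}\qquad U_j:=\bigcup_{i\ge j}K_i.
\]
Links of weight $0$ belong to no class. There is one phase for each nonempty class $K_j$, and it uses the polytope
\[
\cP_j:=\big\{(y,z)\in P^-\times P^+\ :\ y_e=z_e\text{ for }e\in K_j,\quad y_e=z_e=x_e\text{ for }e\in U_j\setminus K_j\big\}.
\]

The state of the algorithm is a triple $(y,z,B)$. The set $B\subseteq L$ contains the links whose overlap we have decided to count. Put
\[
q:=\frac{W}{16(\Lambda+W)}\in(0,1),\qquad g(s,t):=st-\frac q2\big(s(1-s)+t(1-t)\big),
\]
and define the potential
\[
\Phi(y,z,B):=c(y)+c(z)-\sum_{e\in B}m_e\,g(y_e,z_e).
\]
The term subtracted in $g$ is a reserve against the damage that later phases can cause.

\begin{algorithm}[H]
\caption{Coupled rounding}\label{alg:coupling}
\begin{enumerate}
\item \textbf{Initialization:} Set $y:=x$, $z:=x$ and $B:=\emptyset$.
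\item \textbf{Phases:} For each $j$ with $K_j\ne\emptyset$, in increasing order:
\begin{itemize}\itemsep0pt
\item Write $(y,z)=\sum_i\lambda_i(y^i,z^i)$ as a convex combination of at most $2|L|+1$ vertices of $\cP_j$.
\item Form the \emph{coupled} candidates $(y^i,z^i,B\cup K_j)$ for all $i$, and the \emph{uncoupled} candidates $(y^i,z^{i'},B)$ for all $i,i'$.
\item Replace $(y,z,B)$ by a candidate of minimum potential.
\end{itemize}
\item \textbf{Final rounding:} Apply Lemma~\ref{lem:independent} to $y$ and $z$, and return the result.
\end{enumerate}
\end{algorithm}

\begin{invariant}\label{inv}
At the start of phase $j$ we have $y\in P^-$, $z\in P^+$, $B\cap U_j=\emptyset$, and $y_e=z_e=x_e$ for all $e\in U_j$.
\end{invariant}

The invariant holds initially. In every candidate of phase $j$, both vectors agree with $x$ on $U_j\setminus K_j$, so the invariant is maintained. It implies $(y,z)\in\cP_j$, so the convex combination exists.

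By \ref{p:int}, the convex combination can be computed in polynomial time \cite{GLS88}. The polytope $\cP_j$ depends only on the instance, $x$ and $m$. Its vertices therefore have polynomial encoding length, whatever happened in earlier phases. Since there are at most $|L|$ phases, the algorithm runs in polynomial time.

\subsection{Vertices Are Sparse on the Current Class}

The bound in the next lemma does not depend on the number of tight sets, on the demands, or on the links of earlier classes.

\begin{lemma}\label{lem:sparse}
Every vertex $(y,z)$ of $\cP_j$ satisfies
\[
|\{e\in K_j:y_e>0\}|\ \le\ 2\,|\alpha(U_j)|+2\,y(U_j).
\]
\end{lemma}
\begin{proof}
Write $U:=U_j$. Let $K^{\mathrm{fr}}:=\{e\in K_j:0<y_e<1\}$ and $K^1:=\{e\in K_j:y_e=1\}$, and put
\[
N:=|\alpha(U)|+y(U\setminus K^1).
\]
We show that $|K^{\mathrm{fr}}|\le2N$. This suffices, since $2N+|K^1|\le2|\alpha(U)|+2y(U)$.

Take the family $\cL$ that \ref{p:lam} provides for $y$, and consider its network. All sets in $\cL$ are tight, so every excess $\ex_y(X)$ is an integer. Call a link $e$ \emph{free} if $e\notin U$ and $0<y_e<1$. Partition the nodes of the network into \emph{components}, namely the connected components formed by the arcs of the free links, with directions ignored. A component is \emph{active} if it contains $\tp(e)$ or $\bt(e)$ for some $e\in K^{\mathrm{fr}}$.

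We claim that at most $N$ components are active. By \ref{p:top}, at most $|\alpha(U)|$ components contain a node $\tp(e)$ with $e\in U$. Let $Q$ be any other active component, and consider the integer $\sum_{X\in Q}\ex_y(X)$. The links contribute to this sum as follows.
\begin{itemize}\itemsep0pt
\item A free link contributes $0$, because its arc has both ends in $Q$ or neither.
\item Any other link outside $U$ has an integral value and contributes an integer.
\item A link $e\in U$ contributes $y_e$ if $\bt(e)\in Q$, and $0$ otherwise.
\end{itemize}
Consequently, $y(\{e\in U\setminus K^1:\bt(e)\in Q\})$ is an integer. It is positive, since $Q$ contains $\bt(e)$ for some $e\in K^{\mathrm{fr}}$, and so it is at least $1$. These link sets are disjoint for different components $Q$. There are thus at most $y(U\setminus K^1)$ such components, which proves the claim.

Apply the same construction to $z$ and $P^+$. Since $y$ and $z$ agree on $U$, the resulting second network also has at most $N$ active components.

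Now suppose that $|K^{\mathrm{fr}}|>2N$. For a vector $\Delta$ supported on $K^{\mathrm{fr}}$, impose the equation $\sum_{X\in Q}\ex_\Delta(X)=0$ for every active component $Q$ of either network. There are fewer equations than variables, so there is a solution $\Delta\ne0$. For inactive components the equation holds trivially.

In the first network, each component is connected by free links, and the excesses of $\Delta$ on it sum to zero. We can therefore cancel these excesses by putting real values, possibly negative, on a spanning tree of free links in each component. This gives a vector $\Delta^-$ whose excesses all vanish. It agrees with $\Delta$ on $U$, and it is nonzero only on links with $0<y_e<1$. By \eqref{eq:excess} and \ref{p:lam}, adding a multiple of $\Delta^-$ to $y$ keeps every tight set tight. Hence $y\pm t\Delta^-\in P^-$ for sufficiently small $t>0$.

In the same way we obtain $\Delta^+$, agreeing with $\Delta$ on $U$, with $z\pm t\Delta^+\in P^+$ for small $t>0$. The vectors $\Delta^-$ and $\Delta^+$ are equal on $K_j$ and vanish on $U\setminus K_j$. Thus $(y,z)\pm t(\Delta^-,\Delta^+)\in\cP_j$, which contradicts the assumption that $(y,z)$ is a vertex.
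\end{proof}

\subsection{Progress in One Phase}

For a nonempty class $K_j$, let
\[
W_j:=\sum_{e\in K_j}m_ex_e\qquad\text{and}\qquad R_j:=2^{j+1}\big(|\alpha(U_j)|+x(U_j)\big)>0.
\]

\begin{lemma}\label{lem:phase}
If $(y,z,B)$ is the state before phase $j$, then the potential after the phase is at most
\[
\Phi(y,z,B)-q\Big(\frac{W_j^2}{R_j}-qW_j\Big).
\]
\end{lemma}
\begin{proof}
It suffices to find a random candidate whose expected potential satisfies the bound. Draw indices $I$ and $I'$ independently according to $\lambda$. With probability $q$, independently of $I$ and $I'$, take the coupled candidate $(y^I,z^I,B\cup K_j)$. Otherwise take the uncoupled candidate $(y^I,z^{I'},B)$. Denote the result by $(y',z',B')$. Then $y'$ is distributed as $y^I$, and $z'$ is distributed as $z^I$. In particular,
\[
\E[c(y')+c(z')]=c(y)+c(z).
\]

First consider a link $e\in B$. We have
\begin{align*}
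\E[y'_ez'_e]&=y_ez_e+q\Cov(y^I_e,z^I_e),\\
\E[y'_e(1-y'_e)]&=y_e(1-y_e)-\Var(y^I_e),\\
\E[z'_e(1-z'_e)]&=z_e(1-z_e)-\Var(z^I_e).
\end{align*}
Substituting these into the definition of $g$ gives
\begin{equation}\label{eq:protect}
\E[g(y'_e,z'_e)]\ =\ g(y_e,z_e)+\frac q2\Var(y^I_e+z^I_e)\ \ge\ g(y_e,z_e).
\end{equation}
So the links of $B$ do not increase the potential in expectation.

Next consider a link $e\in K_j$. It belongs to $B'$ exactly when the candidate is coupled. In that case $y'_e=z'_e=y^I_e$. For $s\in[0,1]$ we have $g(s,s)\ge s^2-qs$, and Invariant~\ref{inv} gives $\E[y^I_e]=x_e$. The links of $K_j$ therefore change the expected potential by at most
\begin{equation}\label{eq:gain}
-q(\Gamma-qW_j),\qquad\text{where}\quad\Gamma:=\E\Big[\sum_{e\in K_j}m_e(y^I_e)^2\Big].
\end{equation}

It remains to bound $\Gamma$. We have $m_e\le2^j$ on $K_j$, and $\E[y^I(U_j)]=x(U_j)$. By Lemma~\ref{lem:sparse},
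\[
\E\Big[\sum_{e\in K_j:\,y^I_e>0}m_e\Big]\ \le\ 2^j\cdot\big(2|\alpha(U_j)|+2x(U_j)\big)\ =\ R_j.
\]
The Cauchy--Schwarz inequality, applied over all pairs $(i,e)$, now yields
\[
W_j^2\ =\ \Big(\E\Big[\sum_{e\in K_j}m_ey^I_e\Big]\Big)^2\ \le\ \Gamma\cdot\E\Big[\sum_{e\in K_j:\,y^I_e>0}m_e\Big]\ \le\ \Gamma R_j.
\]
Together with \eqref{eq:protect} and \eqref{eq:gain}, this proves the lemma.
\end{proof}

\subsection{Summing over the Phases}

All sums over $j$ below range over the nonempty classes.

\begin{lemma}\label{lem:sum}
We have $\sum_jR_j\le8(\Lambda+W)$.
\end{lemma}
\begin{proof}
For every $s\ge0$, summing a geometric series shows that
\[
\sum_{j:\,2^{j-1}<s}2^{j+1}\ \le\ 8s.
\]
A vertex $v$ belongs to $\alpha(U_j)$ exactly when $2^{j-1}<\widehat m_v$, so it contributes at most $8\widehat m_v$ to $\sum_jR_j$. A link $e$ belongs to $U_j$ exactly when $2^{j-1}<m_e$, so it contributes at most $8m_ex_e$.
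\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
The initial potential is $2c(x)$. Since $\sum_jW_j=W$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:sum} give
\[
\sum_j\frac{W_j^2}{R_j}\ \ge\ \frac{W^2}{\sum_jR_j}\ \ge\ \frac{W^2}{8(\Lambda+W)}\ =\ 2qW.
\]
By Lemma~\ref{lem:phase}, the final state satisfies
\[
\Phi(y,z,B)\ \le\ 2c(x)-q(2qW-qW)\ =\ 2c(x)-\frac{W^3}{256(\Lambda+W)^2}.
\]
For $e\in B$ we have $m_e\,g(y_e,z_e)\le m_ey_ez_e\le c_ey_ez_e$, and for $e\notin B$ we have $c_ey_ez_e\ge0$. Hence $F(y,z)\le\Phi(y,z,B)$. By Lemma~\ref{lem:independent}, the returned solution costs at most $F(y,z)$.
\end{proof}

\appendix

\section{Directed $k$-Edge-Connectivity: Proof of Theorem~\ref{thm:kacss}}

Let $(V,L)$ be the input digraph, with $|V|\ge2$, and fix a root $r$. Define $P^-$ and $P^+$ as in Section~\ref{sec:notation}, where now $\cS^-$ and $\cS^+$ both consist of all nonempty subsets of $V\setminus\{r\}$ and every demand is $k$. The cut LP of $k$-ACSS minimizes $c$ over $P^-\cap P^+$. The anchors of an arc are its two endpoints.

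\begin{lemma}\label{lem:properties}
These polytopes and anchors satisfy \ref{p:int}--\ref{p:top}.
\end{lemma}
\begin{proof}
The polytope $\{y\in[0,1]^L:y(\delta^-(S))\ge k\text{ for all }\emptyset\ne S\subseteq V\setminus\{r\}\}$ is integral; see \cite{Fra79} and \cite[Chapter~53]{Sch03}. Separation amounts to minimum cut computations. This gives \ref{p:int}.

Property \ref{p:lam} follows by standard uncrossing \cite{Jai01,MT04}. Fix $y\in P^-$, and let $\chi_S$ be the incidence vector of the arcs of $\delta^-(S)$ in the support of $y$. Say that two sets \emph{overlap} if they intersect and neither contains the other. Let $S$ and $X$ be overlapping tight sets. The difference
\[
y(\delta^-(S))+y(\delta^-(X))-y(\delta^-(S\cap X))-y(\delta^-(S\cup X))
\]
is the total value of the arcs between $S\setminus X$ and $X\setminus S$, and by feasibility it is at most $0$. So $S\cap X$ and $S\cup X$ are tight, and
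\[
\chi_S+\chi_X=\chi_{S\cap X}+\chi_{S\cup X}.
\]
Let $\cL$ be a maximal laminar family of tight sets. Suppose some tight set $S$ has $\chi_S$ outside the span of $\{\chi_X:X\in\cL\}$. Choose such an $S$ that overlaps as few members of $\cL$ as possible. By maximality, $S$ overlaps some $X\in\cL$. Since $\cL$ is laminar, each member that overlaps $S\cap X$ or $S\cup X$ also overlaps $S$, whereas $X$ overlaps neither of these two sets. By the choice of $S$, both $\chi_{S\cap X}$ and $\chi_{S\cup X}$ lie in the span. Then so does $\chi_S$, a contradiction.

For \ref{p:top}, fix $U\subseteq L$ and consider the sets $\tp(e)\cap\alpha(U)$ with $e\in U$. Distinct nodes $\tp(e)$ give distinct sets. Indeed, two nodes with the same nonempty intersection with $\alpha(U)$ would be nested, and the larger could not be the smallest set containing both endpoints of an arc of $U$. These sets form a laminar family on $\alpha(U)$, and each has at least two elements. Such a family has at most $|\alpha(U)|$ members.
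\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kacss}]
Let $x$ be an optimal solution of the cut LP. If $c(x)=0$, apply Lemma~\ref{lem:independent} with $y=z=x$. Otherwise take $m:=c$, so that $W=c(x)$ and $\widehat m_v$ is the largest cost of an arc incident to $v$.

Every arc entering $v$ costs at least $\widehat m_v/M$, and $x(\delta^-(\{v\}))\ge k$ for every $v\in V$. Summing over all vertices gives $c(x)\ge k\Lambda/M$. By Lemma~\ref{lem:properties}, the proof of Lemma~\ref{lem:coupling} applies. It yields a solution of cost at most
\[
2c(x)-\frac{c(x)^3}{256\,(\Lambda+c(x))^2}\ \le\ \Big(2-\frac1{256\,(1+M/k)^2}\Big)\,c(x).\qedhere
\]
\end{proof}

\end{document}
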